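\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\def\diam{\mathrm{diam}}
\def\conv{\mathrm{conv}}

\title{Halving a measure into fat boxes and approximating Riemannian manifolds by uniform graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the round sphere of radius $R$ be replaced by a graph of bounded degree, with edge lengths between two positive constants, so that all distances change by at most a constant independent of $R$? Is there a manifold of bounded geometry that admits no such graph? Both questions were raised by Burago and Ivanov, and we show that the answer to both is yes.

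The first result holds for the enlarged copies of every closed Riemannian manifold, in every dimension. Its proof uses the recursive halving into fat parts of Pach and Tardos, applied to a space of edge weights. For the second, we construct a surface of bounded geometry, and a metric of bounded geometry on $\RR^n$ for every $n\ge3$, for which even an error of $o(d)$ at distance $d$ cannot be achieved.
\end{abstract}

\section{Introduction}

There are several ways to say that a graph is a good discrete model of a continuous space. We study one of the most demanding: the graph must be sparse, and it may distort distances only by an additive constant.

A \emph{metric graph} $\Gamma$ is a graph with positive edge lengths. We write $d_\Gamma$ for its shortest-path distance, and $d$ for the distance in the space to be approximated. The following notions are due to Burago and Ivanov~\cite{BuI15}.

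\begin{definition}
A metric graph is \emph{$C$-uniform} if its degrees are at most $C$ and its edge lengths lie in $[1/C,C]$. A metric space $X$ is \emph{$C$-approximable} if there are a $C$-uniform graph $\Gamma$ and a map $\pi:V(\Gamma)\to X$, whose image is a $C$-net, such that
$$|d_\Gamma(u,u')-d(\pi u,\pi u')|\le C\qquad\mbox{for all }u,u'\in V(\Gamma).$$
\end{definition}

Here a \emph{$C$-net} is a set that has an element within distance $C$ of every point. We say \emph{uniform}, \emph{net} and \emph{approximable} if the value of $C$ is irrelevant. All manifolds in this paper are smooth, connected and complete. A Riemannian manifold $M$ has \emph{bounded geometry} if its injectivity radius is positive, and its curvature tensor and each covariant derivative of that tensor are bounded. Let $RM$ denote $M$ with all distances multiplied by $R$.

Sections~\ref{sec2}--\ref{sec6} are devoted to the following result.

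\begin{theorem}\label{main}
For every manifold $M$ of bounded geometry and dimension $n\ge2$, there is a constant $C$ with the following property. For every $R\ge1$, there are a $C$-uniform graph $\Gamma$ and a map $\pi$ of $V(\Gamma)$ onto a $C$-net of $RM$ such that any two vertices $u,u'$, whose images are at distance $d$ in $RM$, satisfy
$$d-C\le d_\Gamma(u,u')\le d+C+\frac{Cd}R.$$
\end{theorem}

\begin{corollary}\label{closed}
Let $M$ be a closed Riemannian manifold of dimension $n\ge2$, for example a round sphere.
\begin{enumerate}
\item There is a constant $C$ such that $RM$ is $C$-approximable for every $R\ge1$.
\item For every $k$, there is a metric graph of bounded degree with at most $k$ vertices, whose vertex set is within Gromov--Hausdorff distance $O(k^{-1/n})$ of $M$. This order of magnitude is best possible.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~1 holds because $d/R\le\diam(M)$. Vertices mapped into the same unit ball of $RM$ are at bounded graph distance from each other, so their number is bounded. Hence $\Gamma$ has $O(R^n)$ vertices, and dividing its edge lengths by $R$ gives the upper bound in part~2. Conversely, if a $k$-point space is within distance $\varepsilon$ of $M$, then $k$ balls of radius $O(\varepsilon)$ cover $M$. Thus $\varepsilon=\Omega(k^{-1/n})$.
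\end{proof}

For noncompact manifolds, the error in Theorem~\ref{main} grows linearly with $d$. In Section~\ref{sec7}, which is independent of the other sections, we show that linear growth cannot be avoided.

\begin{theorem}\label{negative}
There is a surface $X$ of bounded geometry for which no uniform graph $\Gamma$, map $\pi$ of $V(\Gamma)$ onto a net of $X$, and nondecreasing function $f(t)=o(t)$ satisfy
$$|d_\Gamma(u,u')-d(\pi u,\pi u')|\le f(d(\pi u,\pi u'))\qquad\mbox{for all }u,u'\in V(\Gamma).$$
In particular, $X$ is not approximable. For every $n\ge3$, there is a manifold of bounded geometry with the same property that is diffeomorphic to $\RR^n$.
\end{theorem}

The proof of Theorem~\ref{main} starts from an idea of Pach and Tardos~\cite{PaT26}. They halve a convex body repeatedly, always cutting across a diameter, so that the parts have equal area and stay fat. They then use a hierarchy of this kind to distribute directions evenly at every scale. We apply the same halving to a measure on a cube, whose points describe the possible weights of one layer of a graph. The hierarchy lets us order the layers so that the accumulated error stays bounded in all directions at once. The result is a ``highway'' with many lanes, which serves a whole cone of directions. Two sizes of highways then suffice: flat ones for distances up to about $R^{2/3}$, and ones drawn in polar coordinates for distances up to about $R$.
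\smallskip

\textbf{Historical remarks, background.}
Every manifold of bounded geometry is quasi-isometric to a graph of bounded degree~\cite{Kan85}. For recent work on quasi-isometric triangulations of surfaces, see \cite{Da26,GeV26}. The multiplicative error can be made arbitrarily small by joining all nearby points of a fine net~\cite{ArL17}, at the price of large degrees.

Finer approximations have been studied mostly for the Euclidean plane, beginning with Pach, Pollack and Spencer~\cite{PaPS90} and Radin and Sadun~\cite{RaS96}. Cai \emph{et al.}~\cite{CaC26} used a hierarchy of highways to weight the square grid with error $O(d^{8/9})$, and Pach and Tardos~\cite{PaT26} reached $o(d^{5/6})$ with an unweighted planar graph. Burago and Ivanov~\cite{BuI15} proved that the Euclidean plane and all Gromov hyperbolic geodesic spaces of bounded geometry are approximable. They asked which manifolds are approximable, and singled out the following questions, among others.

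\begin{problem}\label{BI}
\begin{enumerate}
\item Are the spheres of all radii $R\ge1$ approximable with the same constants?
\item Is there a manifold of bounded geometry that is not approximable?
\end{enumerate}
\end{problem}

Corollary~\ref{closed} and Theorem~\ref{negative} settle both parts. We know of no earlier answer to either. We do not characterize the approximable manifolds, and our graphs have real edge lengths, as in~\cite{BuI15}.

Several of our tools are borrowed. Layered graphs, their analysis by convex duality, and the pasting of graphs by expensive edges come from~\cite{BuI15}. That paper also suggests averaging translates of piecewise linear functions in higher dimensions. Repeated halving of a point set by balanced colorings goes back to Beck~\cite{Be81}; see \cite{AiD14,Ni17} for non-uniform measures and polytopes. The iterated use of the local lemma in Section~\ref{sec4} follows Leighton, Maggs and Rao~\cite{LeMR94}. The averaging argument for conformal metrics in Section~\ref{sec7} is Katok's~\cite{Kat88}.

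\section{Fat boxes and balanced sequences}\label{sec2}

Throughout, $m=n-1$. In this section we approximate sums of smooth convex functions on $\RR^m$ by sums of piecewise linear ones, with an error that does not depend on the number of terms.

Let $Q\subset\RR^m$ be an axis-parallel cube. A probability measure $\mu$ on $Q$ is \emph{nearly uniform} if it has a density whose supremum is at most three times its infimum. The only \emph{level $0$ box} is $Q$. We obtain the \emph{level $i+1$ boxes} by cutting every level $i$ box into two parts of equal measure, perpendicularly to one of its longest sides. The next lemma is an easy analog, for boxes, of \cite[Theorem~1]{PaT26}.

\begin{lemma}\label{fat}
If $\mu$ is nearly uniform, then every level $i$ box has diameter $O(2^{-i/m})$, with a constant depending only on $Q$.
\end{lemma}

\begin{proof}
Each part receives at least a quarter of the side that is cut. By induction, the longest side of any box is at most four times the shortest. The volume of a level $i$ box is at most $3\cdot2^{-i}$ times that of $Q$.
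\end{proof}

\begin{definition}
A \emph{$K$-step} is a function on $\RR^m$ of the form
$$h(\xi)=\max_{v\in V}\,(\xi\cdot v-w(v)),$$
where $\emptyset\ne V\subset\ZZ^m$, and $|v|\le K$, $|w(v)|\le K$ for all $v\in V$. A function $F$ is \emph{$K$-realizable} if there are $K$-steps $h_0,h_1,\dots$ with
$$\Big|\sum_{j<\ell}h_j(\xi)-\ell F(\xi)\Big|\le K(1+|\xi|)\qquad\mbox{for all $\ell\ge1$ and $\xi\in\RR^m$.}$$
\end{definition}

In the next section, $V$ will be the set of sideways moves allowed in one layer of a graph, and $w$ will give their costs. The sum of a $K$-step and a $K'$-step is a $(K+K')$-step. Constants are steps. A $K$-realizable function satisfies $|F(\xi)|\le K(1+|\xi|)$.

We use the theorem of Beck and Fiala~\cite{BeF81}: if every column of a real matrix has $\ell_1$-norm at most $s$, then the columns can be multiplied by signs so that every row sum is at most $2s$ in absolute value.

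\begin{lemma}\label{balance}
If $\varphi$ is a step and $\mu$ is nearly uniform on $Q$, then $(\varphi*\mu)(\xi)=\int\varphi(\xi-t)\,d\mu(t)$ is $K$-realizable, where $K$ depends only on $\varphi$ and $Q$.
\end{lemma}

\begin{proof}
For a finite multiset $S\subset Q$, put
$$\Delta(S)=\sup_\xi\Big|\sum_{t\in S}\varphi(\xi-t)-|S|(\varphi*\mu)(\xi)\Big|.$$
A \emph{level $i$ transversal} consists of one point from each level $i$ box. We claim that every level $i+1$ transversal $S$ splits into two level $i$ transversals $S',S''$ with
\begin{equation}\label{halve}
\Delta(S'),\Delta(S'')\le\Delta(S)/2+e_i,\qquad e_i=C(i+1)^C2^{-i/m},
\end{equation}
where $C$ depends only on $\varphi$ and $Q$.

Let $t_k,t_k'$ be the two points of $S$ belonging to the $k$th level $i$ box. It is enough to find signs $\epsilon_k$ such that
$$G(\xi)=\sum_k\epsilon_k\big(\varphi(\xi-t_k)-\varphi(\xi-t_k')\big)$$
satisfies $|G|\le e_i$ everywhere. Order the set $V$ in the definition of $\varphi$, and let $P_v$ be the set of points at which $v$ is the first maximizer. These convex sets partition $\RR^m$. Let $\nu_{k,v}$ be the signed measure of total mass $v\cdot(t_k'-t_k)$ spread uniformly on the segment $t_kt_k'$. By Lemma~\ref{fat}, this mass is $O(2^{-i/m})$. Differentiating along the segment, we get
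$$\varphi(\xi-t_k)-\varphi(\xi-t_k')=\sum_{v\in V}\nu_{k,v}(\xi-P_v).$$
A point $t$ belongs to $\xi-P_v$ if and only if
$$l_{v,v'}(t):=t\cdot(v-v')+w(v)-w(v')\le\xi\cdot(v-v')\qquad\mbox{for all }v'\ne v,$$
with strict inequality whenever $v'$ precedes $v$. Choose an integer $b\ge0$ such that $|l_{v,v'}|<2^b$ on $Q$ for all $v,v'$. A \emph{canonical set} of type $v$ is obtained by requiring each $l_{v,v'}(t)$ to lie in a prescribed dyadic subinterval of $[-2^b,2^b]$, of length between $4^{-i}$ and $2^b$. These intervals are half-open: on the right if $v'$ precedes $v$, and on the left otherwise. A point of $Q$ lies in at most $D=(2i+b+2)^{|V|}$ canonical sets of each type. Moreover, if $\xi\in4^{-i}\ZZ^m$, then within $Q$ the set $\xi-P_v$ is a disjoint union of at most $D$ canonical sets of type $v$.

Form the matrix with entries $\nu_{k,v}(A)$, whose columns are indexed by $k$ and whose rows are indexed by $v$ and a canonical set $A$ of type $v$. Its columns have $\ell_1$-norm $O(D2^{-i/m})$. The Beck--Fiala theorem gives signs with $|G|=O(D^22^{-i/m})$ on $4^{-i}\ZZ^m$. As $G$ is $O(2^i)$-Lipschitz, the same bound holds on $\RR^m$. This proves (\ref{halve}).

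Now take any level $I$ transversal. Since $\varphi$ is Lipschitz, Lemma~\ref{fat} shows that it has $\Delta=O(2^{I-I/m})$. Split it repeatedly according to (\ref{halve}). Each level $i$ transversal that arises satisfies
$$\Delta\le O(2^{i-I/m})+\sum_{l\ge i}2^{i-l}e_l.$$
List the $2^I$ points so that each of these transversals forms an interval. The first $\ell$ points are then a disjoint union of such transversals of distinct levels, so for them $\Delta\le O(\ell2^{-I/m})+2\sum_le_l$. The series converges. Let $I\to\infty$ along a subsequence on which, for every $j$, the $j$th point of the list tends to a limit $t_j$. The steps $h_j(\xi)=\varphi(\xi-t_j)$ have the required property.
\end{proof}

The next lemma handles coefficients that change from layer to layer. It rounds partial sums, like the two-valued weighting of highways in~\cite{PaT26}.

\begin{lemma}\label{mix}
Let $F_1,\dots,F_p$ be $K$-realizable, and let $c_{ij}\in[0,K]$ for $1\le i\le p$ and $j\ge0$. There are $K'$-steps $h_j$, where $K'=K'(K,p)$, such that for all $a<b$ and all $\xi$,
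$$\Big|\sum_{a\le j<b}\Big(h_j(\xi)-\sum_ic_{ij}F_i(\xi)\Big)\Big|\le K'(1+|\xi|).$$
In particular, nonnegative combinations of realizable functions are realizable.
\end{lemma}

\begin{proof}
Put $n_i(j)=\lfloor\sum_{l<j}c_{il}\rfloor$. From the sequence realizing $F_i$, take the terms with indices in $[n_i(j),n_i(j+1))$, and let $h_j$ be the sum of these terms over all $i$. It remains to note that $n_i(b)-n_i(a)$ differs from $\sum_{a\le j<b}c_{ij}$ by less than $1$.
\end{proof}

For a sequence of functions $H_j:\RR^m\to[0,\infty]$, write $H_{ab}=\sum_{a\le j<b}H_j$. We say that the $K$-steps $h_j$ \emph{$K$-track} this sequence if, for all $a<b$,
\begin{align*}
\sum_{a\le j<b}h_j(\xi)&\le H_{ab}(\xi)+K(1+|\xi|)&&\mbox{for all }\xi,\\
\sum_{a\le j<b}h_j(\xi)&\ge H_{ab}(\xi)-K&&\mbox{for }|\xi|\le1/2.
\end{align*}
A symmetric matrix $B$ is \emph{diagonally dominant} if $B_{ii}\ge\sum_{k\ne i}|B_{ik}|$ for every $i$.

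\begin{lemma}\label{track}
The following sequences can be $K$-tracked.
\begin{enumerate}
\item $H_j(\xi)=\frac12\xi^TB_j\xi$, where the matrices $B_j$ are diagonally dominant and have norm at most $\Lambda$. Here $K$ depends only on $m$ and $\Lambda$.
\item The constant sequence $H_j=H$, where $N$ is large enough, $H(\xi)=N^2-N\sqrt{N^2-|\xi|^2}$ for $|\xi|\le N$, and $H=\infty$ elsewhere. Here $K$ depends only on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset\ZZ^m$ consist of the basis vectors $\mathbf e_i$ and the vectors $\mathbf e_i\pm\mathbf e_k$ with $i<k$. Put
$$\theta(s)=\frac12\int_{-2}^2|s-t|\,dt-2.$$
Then $\theta(s)\le s^2/2$, with equality for $|s|\le2$. By Lemmas~\ref{balance} and~\ref{mix} in dimension one, $\theta$ is realizable. Hence so is $\theta(\xi\cdot v)$ for every $v\in E$.

Diagonal dominance allows us to write $B_j=\sum_{v\in E}c_{vj}vv^T$ with $0\le c_{vj}\le\Lambda$. The function $\sum_vc_{vj}\theta(\xi\cdot v)$ is at most $H_j(\xi)$, with equality for $|\xi|\le1$. Part~1 now follows from Lemma~\ref{mix}.

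For part~2, let $Q=[-1,1]^m$ and $U(\xi)=\sum_{v\in E}\theta(\xi\cdot v)$. We claim that $2U+g$ is $O(1)$-realizable whenever $g$ is smooth, supported in the interior of $Q$, and small enough in the $C^{m+1}$-norm.

Let $\varphi(\xi)=\max(0,\xi_1,\dots,\xi_m)$ and $\psi(\xi)=\sum_{v\in E}|\xi\cdot v|-\varphi(\xi)$. To see that $\psi$ is a step, put $\xi_0=0$ and arrange $\xi_0,\dots,\xi_m$ as $\xi_{(0)}\le\dots\le\xi_{(m)}$. Then
$$\sum_{0\le i<k\le m}|\xi_i-\xi_k|-\varphi(\xi)=\sum_{k=0}^m(2k-m)\xi_{(k)}-\xi_{(m)}.$$
The coefficients of $\xi_{(0)},\dots,\xi_{(m)}$ on the right are nondecreasing integers. By the rearrangement inequality, the expression is a maximum of linear forms with integer coefficients. The remaining terms $|\xi_i+\xi_k|$ of $\psi$ are steps as well.

Let $\mathcal D=\partial_1\cdots\partial_m(\partial_1+\dots+\partial_m)$. The function $(\partial_1+\dots+\partial_m)\varphi$ is $0$ on the negative orthant and $1$ elsewhere. Thus $\mathcal D\varphi$ is $(-1)^{m+1}$ times the Dirac measure, and $g=\varphi*\rho$ for $\rho=(-1)^{m+1}\mathcal Dg$. We have $\int\rho=0$, and $|\rho|\le2^{-m-1}$ if $g$ is small enough. Let $\mu_0$ be the uniform probability measure on $Q$. Then $\mu_1=\mu_0+\rho\,dt$ is nearly uniform, and
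$$\varphi*\mu_1+\psi*\mu_0=g+\sum_{v\in E}\int_{-2}^2|\xi\cdot v-s|\,p_v(s)\,ds,$$
where $p_v$ is the density of $t\cdot v$ under $\mu_0$. Since $p_v\le1/2$, the density $(1-p_v)/3$ defines a nearly uniform measure on $[-2,2]$. Adding the functions $\int_{-2}^2|\xi\cdot v-s|(1-p_v(s))\,ds$ for all $v\in E$, and the constant $-4|E|$, we obtain $2U+g$. The claim follows from Lemmas~\ref{balance} and~\ref{mix}.

The function $H_*=H-|\xi|^2/2$ is nonnegative, and its $C^{m+1}$-norm on $Q$ is $O(N^{-2})$. Fix a smooth function $0\le\chi\le1$, supported in the interior of $Q$ and equal to $1$ for $|\xi|\le1/2$. By the claim and Lemma~\ref{mix}, $F=U/(2m-1)+\chi H_*$ is $O(1)$-realizable for large $N$. As $\sum_{v\in E}(\xi\cdot v)^2=(2m-1)|\xi|^2$, we have $F\le H$, with equality for $|\xi|\le1/2$.
\end{proof}

\section{Highways with many lanes}\label{sec3}

A sequence of steps $h_j(\xi)=\max_{v\in V_j}(\xi\cdot v-w_j(v))$ defines a \emph{layered graph}. Its vertices are the pairs $(x,j)$ with $x\in\ZZ^m$. For every $v\in V_j$, we join $(x,j)$ to $(x+v,j+1)$ by an edge of \emph{cost} $w_j(v)$. Costs may be negative; lengths will be assigned later. A path is \emph{ascending} if $j$ increases along it. Put
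$$L_{ab}(z)=\sup_\xi\,(\xi\cdot z-H_{ab}(\xi)).$$

\begin{lemma}\label{cost}
Suppose that the steps $h_j$ $K$-track the functions $H_j$, where $H_j(0)=0$ and $H_j(\xi)\ge|\xi|^2/(2\Lambda)$. The following hold with constants depending only on $m$, $K$ and $\Lambda$.
\begin{enumerate}
\item Every ascending path from $(x,a)$ to $(x+z,b)$ has $|z|\le K(b-a)$ and costs at least $L_{ab}(z)-O(1)$.
\item If $z\in\RR^m$ and $|z|\le(b-a)/(8\Lambda)$, then every vertex $(x,a)$ is joined to a vertex $(x+z',b)$ with $|z'-z|=O(1)$ by an ascending path of cost at most $L_{ab}(z)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part~1 the bound on $z$ is clear. Since $w_j(v)\ge\xi\cdot v-h_j(\xi)$, the cost is at least $\xi\cdot z-H_{ab}(\xi)-K(1+|\xi|)$ for every $\xi$. The supremum defining $L_{ab}(z)\ge0$ can be restricted to $|\xi|\le2\Lambda K$, as other values of $\xi$ give negative terms. This proves part~1.

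In part~2, any ascending path will do if $b-a\le32\Lambda K$. Otherwise, consider the concave function $\xi\cdot z-\sum_{a\le j<b}h_j(\xi)$. It is at least $-K$ at the origin. For $|\xi|=1/2$ it is at most $K-(b-a)/(16\Lambda)<-K$. Hence it attains its maximum at some $\xi$ with $|\xi|<1/2$. Let $V_j'\subseteq V_j$ be the set of maximizers in $h_j(\xi)$. The optimality of $\xi$ means that $z\in\sum_j\conv(V_j')$. By the Shapley--Folkman lemma~\cite{St69}, we can write $z=\sum_jz_j$ with $z_j\in\conv(V_j')$ for all $j$, and $z_j\in V_j'$ for all but at most $m$ indices. Replace each exceptional $z_j$ by an element of $V_j'$. We obtain a path with $|z'-z|\le2mK$, whose cost is
$$\xi\cdot z'-\sum_{a\le j<b}h_j(\xi)\le\xi\cdot z+mK-H_{ab}(\xi)+K\le L_{ab}(z)+O(1).\qedhere$$
\end{proof}

\begin{definition}
A \emph{$K$-network} in a metric space $X$ is a $K$-uniform graph $G$, possibly disconnected, with a map $\pi:V(G)\to X$ such that $d_G(u,u')\ge d(\pi u,\pi u')-K$ for all $u,u'$. We call $\pi u$ the \emph{position} of $u$. The network is \emph{$K$-sparse} if at most $K$ vertices are positioned in any unit ball. It \emph{$K$-serves} the pair $p,q\in X$ if there are vertices $u,u'$, positioned within distance $K$ of $p$ and $q$, respectively, with $d_G(u,u')\le d(p,q)+K$.
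\end{definition}

In a layered graph, the network inequality has to be checked for only two kinds of paths. The \emph{span} of a path is the distance between the positions of its ends. A \emph{turn} is a path of two edges whose ends are in the same layer.

\begin{lemma}\label{turn}
Assign positions and lengths to the vertices and edges of a subgraph of a layered graph. Suppose that the length of every ascending path is at least its span minus $K$, and the length of every turn is at least its span plus $K$. Then the length of every path is at least its span minus $K$.
\end{lemma}

\begin{proof}
A path that is neither ascending nor descending consists of a possibly empty ascending or descending path, then a turn, and then a shorter path. The error terms of the first two parts cancel. Use induction and the triangle inequality.
\end{proof}

Our first highways are flat, and they will take care of short distances. For $n=2$, the next lemma follows from the main theorem of~\cite{BuI15}.

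\begin{lemma}\label{local}
There is a constant $K=K(n)$ such that, for every $s\ge K$, a ball of radius $4s$ in $\RR^n$ contains a $K$-sparse $K$-network that $K$-serves all pairs of points in the concentric ball of radius $s$.
\end{lemma}

\begin{proof}
Take the layered graph given by Lemma~\ref{track}/2 with $N=N_0$. Position $(x,j)$ at $(N_0x,N_0^2j)\in\RR^n$, and give an edge of cost $w$ the length $N_0^2+w$. By the Cauchy--Schwarz inequality and its equality case,
\begin{align*}
N_0^2(b-a)+L_{ab}(z)&=\max_{|\xi|\le N_0}\Big(\frac\xi{N_0}\cdot N_0z+\sqrt{1-|\xi|^2/N_0^2}\;N_0^2(b-a)\Big)\\
&=\big|\big(N_0z,N_0^2(b-a)\big)\big|.
\end{align*}
By Lemma~\ref{cost}/1 with $\Lambda=1$, the length of an ascending path is at least its span minus a constant independent of $N_0$. A turn has length $2N_0^2-O(1)$ and span $O(N_0)$. Fix $N_0$ so large that all lengths are at least $1$ and Lemma~\ref{turn} applies. We get an $O(1)$-sparse $O(1)$-network in a half-space. Translate it so that the half-space contains the large ball.

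Let $p,q$ be points of the small ball such that $q-p$ makes an angle of at most $\alpha=\arctan(1/(8N_0))$ with the last basis vector. If the segment $pq$ meets the hyperplanes of fewer than two layers, then it has bounded length, and a single vertex serves the pair. Otherwise, its part between the first and the last of these hyperplanes is a vector $(N_0z,N_0^2(b-a))$ with $|z|\le(b-a)/8$, and Lemma~\ref{cost}/2 gives a path that $O(1)$-serves the pair. By the network inequality, this path stays within distance $d(p,q)+O(1)\le3s$ of $p$. We may therefore delete all vertices outside the large ball. The disjoint union of a bounded number of rotated copies serves all directions.
\end{proof}

\section{Spreading out the highways}\label{sec4}

The long highways will have bounded density on average, but many of them may pass through the same unit ball. We remove this congestion by bending them. Two points at distance $k$ may be displaced by $O(\sqrt k)$ relative to each other, because a sideways displacement of this size changes their distance by only $O(1)$.

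We use the local lemma~\cite{AlS16}: if each of finitely many events has probability at most $p$ and is mutually independent of all but $D$ of the others, and $ep(D+1)\le1$, then with positive probability none of them occurs. All cubes below are axis-parallel.

\begin{lemma}\label{spread}
For all $n\ge2$, $K\ge1$ and $0<\varepsilon\le1/2$, there is a constant $K'$ with the following property. Let $N\ge1$, and let $(P_\alpha)$ be a finite family of finite multisets in $\RR^n$. Suppose that
\begin{enumerate}
\item[(i)] for $1\le s\le N$, a cube of side $s$ contains at most $Ks$ points of each $P_\alpha$;
\item[(ii)] a cube of side $N$ contains at most $KN^n$ points altogether.
\end{enumerate}
Then there are maps $D_\alpha:\RR^n\to\RR^n$ with
$$|D_\alpha(x)|\le K'N,\qquad|D_\alpha(x)-D_\alpha(x')|\le\min\big(\varepsilon|x-x'|,\,K'|x-x'|^{1/2}\big),$$
such that a unit cube contains altogether at most $K'$ of the points $x+D_\alpha(x)$, $x\in P_\alpha$.
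\end{lemma}

\begin{proof}
Put $\lambda_i=N^{2^{-i}}$, and let $\lambda_*$ be a large constant depending on $n$, $K$ and $\varepsilon$. We move the points in rounds, one for each $i\ge0$ with $\lambda_i\ge\lambda_*$. We maintain the following property: before round $i$, every cube of side $s\ge\lambda_i$ contains at most $K_is^n$ points altogether. By (ii), we can start with $K_0=2^nK$.

Consider round $i$ and write $\lambda=\lambda_i$. For every $\alpha$ and every node of the grid $\lambda^2\ZZ^n$, choose a vector uniformly from $[0,2^n\lambda]^n$, all independently. Multilinear interpolation gives vector fields $Z_\alpha$ of size $O(\lambda)$ and Lipschitz constant $O(1/\lambda)$. A point of $P_\alpha$ that is currently at $x$ moves to $x+Z_\alpha(x)$.

Let $\mathrm{id}+D_\alpha$ be the composition of the maps $\mathrm{id}+Z_\alpha$ up to any given round. The sum of $1/\lambda_i$ over all rounds is at most $2/\lambda_*$. Hence, whatever the random choices are, $D_\alpha$ is $\varepsilon$-Lipschitz, $|D_\alpha|=O(N)$, and
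$$|D_\alpha(x)-D_\alpha(x')|=O\Big(\sum_i\min\big(\lambda_i,|x-x'|/\lambda_i\big)\Big)=O(|x-x'|^{1/2}).$$
Distances shrink by at most a factor of $2$, so (i) remains valid throughout with $O(K)$ in place of $K$.

Tile $\RR^n$ by cubes of side $\sigma=\lambda^{1/4}$, and let $Q$ be a tile with center $x_0$. If $x+Z_\alpha(x)\in Q$, then $|x-x_0|=O(\lambda)$. Hence $x+Z_\alpha(x_0)$ lies in a concentric cube $Q^+$ of side $\sigma+O(1)$. The distribution of $Z_\alpha(x_0)$ does not depend on $\alpha$. One of the interpolation coefficients at $x_0$ is at least $2^{-n}$, so this distribution is a mixture of uniform distributions on cubes of side at least $\lambda$. If $Z$ is uniform on such a cube $W$, then summing over all current points gives
$$\sum_x\Pr(x+Z\in Q^+)=\frac1{\mathrm{vol}(W)}\int_{Q^+}\#\{x: x\in y-W\}\,dy\le K_i\,\mathrm{vol}(Q^+).$$
Thus the expected number of points moved into $Q$ is at most $K_i\,\mathrm{vol}(Q^+)$. The contributions of different indices $\alpha$ are independent, and each is $O(K\sigma)$. By Chernoff's inequality, the probability that more than $(1+\sigma^{-1/4})K_i\,\mathrm{vol}(Q^+)$ points are moved into $Q$ is at most
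$$\exp\big(-\Omega(\sigma^{n-3/2})\big)\le\exp\big(-\Omega(\lambda^{1/8})\big).$$
This event depends only on the vectors chosen at nodes within distance $O(\lambda^2)$ of $Q$. So it is mutually independent of the corresponding events for all but $O(\lambda^{2n})$ tiles. Only finitely many tiles can receive a point. By the local lemma, we can choose the fields so that none of these events occurs.

A cube of side $s\ge\lambda_{i+1}=\sigma^2$ meets at most $(s/\sigma+2)^n$ tiles. Hence we can take $K_{i+1}=K_i(1+O(\lambda_i^{-1/16}))$. If $\lambda_*$ is large enough, then $K_i\le2K_0$ for all $i$. At the end, a cube of side $\lambda_*$ contains at most $2K_0\lambda_*^n$ points.
\end{proof}

\section{The construction of the graph}\label{sec5}

It is enough to prove Theorem~\ref{main} for $R=N^3$, where $N$ is a sufficiently large integer. The other cases follow by multiplying all lengths by a factor bounded away from $0$ and $\infty$. From now on, $d$ is the distance in $X=N^3M$. Constants may depend on $M$ and on constants fixed earlier, but never on $N$.

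Fix a small $\tau\in(0,1/6)$. We require that $100\tau$ is less than the injectivity radius of $M$, and that the exponential maps of $M$ are $2$-bi-Lipschitz on balls of radius $20\tau$. For a point $o\in M$ and a unit vector $\omega$ at $o$, identify $\omega^\perp$ isometrically with $\RR^m$, and consider the polar coordinates
$$(t,y)\mapsto\exp_o\Big(t\,\frac{\omega+y}{|\omega+y|}\Big),\qquad\tau/4\le t\le8\tau,\quad|y|\le1.$$
By the Gauss lemma, the metric has the form $dt^2+dy^TA(t,y)\,dy$. By bounded geometry, $A$, $A^{-1}$ and their first derivatives are bounded uniformly in $o$ and $\omega$, and $A(t,0)=t^2(I+O(t^2))$. We choose $\tau$ so small that $A(t,0)^{-1}$ is diagonally dominant.

In $X$ we use the coordinates $(r,Y)=(N^3t,N^3y)$. Here $r$ is the distance from $o$, and the metric is $dr^2+dY^TA\,dY$. Put
$$B(r)=A(r/N^3,0)^{-1},\qquad B_j=\frac1{N^2}\int_{jN^2}^{(j+1)N^2}B(r)\,dr,\qquad H_j(\xi)=\frac12\xi^TB_j\xi.$$
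The eigenvalues of these matrices lie in $[1/\Lambda,\Lambda]$ for a constant $\Lambda$, and
$$L_{ab}(z)=\frac12z^T\Big(\sum_{a\le j<b}B_j\Big)^{-1}z.$$
The next lemma says that this quadratic form describes the distances in a cone of angle $O(1/N)$.

\begin{lemma}\label{polar}
Let $p=(r,Y)$ and $p'=(r',Y')$, where $\tau N^3/3\le r<r'\le7\tau N^3$ and $|Y|,|Y'|=O(N^2)$.
\begin{enumerate}
\item $d(p,p')\le r'-r+O\big(|Y'-Y|^2/(r'-r)\big)$.
\item Suppose that $r=aN^2+O(N)$, $r'=bN^2+O(N)$ and $Y'-Y=Nz+O(N)$, where $a<b$ are integers and $|z|=O(b-a)$. Then
$$d(p,p')=r'-r+L_{ab}(z)+O(1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate segment $pp'$ has length at most $\sqrt{(r'-r)^2+O(|Y'-Y|^2)}$. This gives part~1.

For part~2, put $\bar B=\int_r^{r'}B(s)\,ds$, $\eta=\bar B^{-1}(Y'-Y)$ and $e=\frac12\eta^T\bar B\eta$. Then $|\eta|=O(1/N)$ and $e=O(N)$. The matrix $\bar B/N^2$ differs by $O(1/N)$ from $\sum_{a\le j<b}B_j$, whose eigenvalues are at least $(b-a)/\Lambda$. As $(Y'-Y)/N=z+O(1)$ and $|z|=O(b-a)$, we get $e=L_{ab}(z)+O(1)$.

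At a point $(s,W)$ with $|W|=O(N^2)$, we have $A^{-1}=B(s)+O(1/N)$. The curve that starts at $p$ and satisfies $dW/ds=B(s)\eta$ stays in this region and ends at $p'$. Its speed is at most $1+\frac12\eta^TB(s)\eta+O(N^{-3})$. Hence $d(p,p')\le r'-r+e+O(1)$.

Now let $(s,W)$ run along a minimizing geodesic from $p$ to $p'$ with unit speed. By the bound just proved, $\int(1-\dot s)=O(N)$. In particular, $s$ stays within $O(N)$ of $[r,r']$. As long as the geodesic is in the coordinate domain, we have $|\dot W|^2=O(1-\dot s^2)=O(1-\dot s)$. The Cauchy--Schwarz inequality gives $\int|\dot W|=O(\sqrt{N^3\cdot N})$. So the whole geodesic lies in a region $|W|=O(N^2)$. There, the function
$$\Psi(s,W)=s+\eta\cdot W-\frac12\int_r^s\eta^TB(s')\eta\,ds'$$
satisfies
$$|\nabla\Psi|^2=\Big(1-\frac12\eta^TB(s)\eta\Big)^2+\eta^TA^{-1}\eta=1+O(N^{-3}).$$
Therefore $r'-r+e=\Psi(p')-\Psi(p)\le d(p,p')+O(1)$.
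\end{proof}

\noindent{\bf Long highways.}
Let the steps $h_j$ $K$-track the functions $H_j$, as in Lemma~\ref{track}/1. Take the part of their layered graph induced by the vertices $(x,j)$ with
$$\tau N/2\le j\le6\tau N,\qquad|x|\le(K+3)N.$$
We call these the \emph{main vertices}, and give $(x,j)$ the \emph{provisional position} $(r,Y)=(jN^2,Nx)$. Subdivide every edge into a path of $N^2$ edges, called a \emph{link}, and interpolate the positions linearly in the coordinates $(r,Y)$. The resulting graph is the \emph{highway} with source $o$ and direction $\omega$.

The sources and directions are chosen in $M$, before scaling. Let $\mathcal C$ be a maximal $\tau$-separated subset of $M$. For each $c\in\mathcal C$, take as sources a maximal $(\delta/N)$-separated subset of the sphere of radius $2\tau$ about $c$. Here $\delta>0$ is a constant depending only on $M$ and $\tau$, which is specified in the proof of Lemma~\ref{upper}. For each source, take a maximal $(1/N)$-separated set of directions. These highways form the \emph{family of $c$}.

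For $1\le s\le N$, a ball of radius $s$ in $X$ meets $O(1)$ links of a given highway, so it contains $O(s)$ of its vertices. The family of $c$ has $O(N^{n-1})$ sources, and a ball of radius $N$ meets $O(1)$ highways with a given source. Hence, in the normal coordinates of $X$ centered at $c$, the vertex sets of these highways satisfy the conditions of Lemma~\ref{spread}. We apply that lemma with a small constant $\varepsilon$, and denote by $\pi u$ the new position of the vertex $u$.

Write $r(u)$ for the distance from $\pi u$ to the source of its highway. If $u'$ follows $u$ on a link that comes from an edge of cost $w$, then we give the edge $uu'$ the length
\begin{equation}\label{length}
r(u')-r(u)+w/N^2.
\end{equation}

\begin{lemma}\label{highway}
If $\varepsilon$ is small enough, then every highway is an $O(1)$-network in $X$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the change of coordinates from the normal coordinates at $c$ to $(r,Y)$. Its first derivative is bounded by a constant depending only on $M$ and $\tau$, and its second derivative is $O(N^{-3})$. If $D$ is the displacement given by Lemma~\ref{spread}, then the displacement in the coordinates $(r,Y)$ is
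$$\tilde D(x)=\int_0^1\Theta'(x+sD(x))D(x)\,ds.$$
Thus $|\tilde D|=O(N)$. For the provisional positions $x,x'$ of two vertices on the same link, we also get
$$|\tilde D(x)-\tilde D(x')|\le C_1|D(x)-D(x')|+O(|x-x'|/N^2).$$
If the vertices are $k\le N^2$ edges apart, then $|x-x'|\le C_2k$. The constants $C_1$ and $C_2$ do not depend on $\varepsilon$, so we can take $\varepsilon\le1/(4C_1C_2)$. Before the displacement, the $r$-coordinate increased by $k$ from the first vertex to the second, and $Y$ changed by $O(k/N)$. After it, $r$ increases by an amount between $k/2$ and $2k$, and $Y$ changes by $O(\sqrt k)$.

It follows that the lengths (\ref{length}) lie in $[1/3,3]$. By Lemma~\ref{polar}/1, it also follows that the length of any subpath of a link is at least its span minus $O(1)$.

An ascending path from a main vertex $u=(x,a)$ to a main vertex $u'=(x+z,b)$ has length $r(u')-r(u)$ plus its cost. By Lemmas~\ref{cost}/1 and~\ref{polar}/2, this is at least its span minus $O(1)$. A turn, which now consists of two links, has length $2N^2-O(N)$ and span $O(N)$. So Lemma~\ref{turn} gives the network inequality for main vertices. An arbitrary path consists of at most two subpaths of links and at most one path between main vertices.
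\end{proof}

\noindent{\bf Local networks.}
Take a maximal $N^2$-separated subset of $X$. The curvature of $X$ is $O(N^{-6})$. So, on balls of radius $O(N^2)$, the exponential maps change distances by a factor of $1+O(N^{-2})$, that is, by an additive $O(1)$. Around each point of the set, we use the exponential map to transfer to $X$ the network of Lemma~\ref{local} with $s=11N^2$. Every pair of points at distance at most $10N^2$ is $O(1)$-served by one of these \emph{local networks}.
\smallskip

\noindent{\bf Tolls.}
Let $G$ be the disjoint union of all highways and local networks. By volume comparison, a unit ball of $X$ meets $O(1)$ local networks and $O(1)$ families of highways. Each family is $O(1)$-sparse by Lemma~\ref{spread}. Hence, for some constant $K_0$, the graph $G$ is a $K_0$-sparse $K_0$-network that $K_0$-serves all pairs at distance at most $10N^2$.

We obtain $\Gamma$ from $G$ by adding a \emph{toll edge} of length $3K_0$ between any two nonadjacent vertices whose positions are at distance at most $2K_0$. The graph $\Gamma$ is $O(1)$-uniform, and the positions of its vertices form a $K_0$-net.

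\section{Distance bounds--Proof of Theorem~\ref{main}}\label{sec6}

We first show that a single highway suffices for any distance up to $\tau N^3$.

\begin{lemma}\label{upper}
The graph $\Gamma$ $O(1)$-serves every pair $p,q\in X$ with $d(p,q)\le\tau N^3$.
\end{lemma}

\begin{proof}
We may assume that $d(p,q)\ge10N^2$. Let $\gamma$ be the unit speed geodesic of $M$ that starts at $\gamma(0)=p$ and reaches $q$ by time $\tau$. Choose $c\in\mathcal C$ within distance $\tau$ of $\gamma(-\tau)$ in $M$. Then $\gamma(-4\tau)$ is at distance at least $2\tau$ from $c$. So $\gamma$ meets the sphere of radius $2\tau$ about $c$ at a point $o'$, at some time in $[-4\tau,-\tau]$. Let $o$ be a source within distance $\delta/N$ of $o'$. Take a highway with source $o$ whose direction is within $1/N$ of the direction of $p$, and use its coordinates $(r,Y)$. We have $|Y(p)|\le2N^2$.

Between $p$ and $q$, the velocity of $\gamma$ is the gradient of the distance from $o'$. At distances between $\tau/2$ and $6\tau$, this gradient is a uniformly Lipschitz function of $o'$. Hence the angle between $\gamma$ and $\partial/\partial r$ is $O(\delta/N)$, with a constant independent of $\delta$. We fix $\delta$ so small that, along this part of $\gamma$,
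\begin{equation}\label{slope}
\Big|\frac{dY}{dr}\Big|\le\frac1{8\Lambda N}.
\end{equation}
For large $N$ we also have $r(q)-r(p)\ge d(p,q)/2\ge5N^2$.

Let $a$ be the smallest integer with $aN^2\ge r(p)+N^2$, and let $b$ be the largest integer with $bN^2\le r(q)-N^2$. Then $\tau N/2\le a<b\le6\tau N$. Let $p'$ and $q'$ be the points of $\gamma$ between $p$ and $q$ with $r=aN^2$ and $r=bN^2$, and put $z=(Y(q')-Y(p'))/N$. By (\ref{slope}), $|z|\le(b-a)/(8\Lambda)$. Since $r$ is $1$-Lipschitz, Lemma~\ref{polar}/2 gives
\begin{equation}\label{true}
d(p,q)=d(p,p')+d(p',q')+d(q',q)\ge r(q)-r(p)+L_{ab}(z)-O(1).
\end{equation}

Let $x$ be a lattice point nearest to $Y(p')/N$, so that $|x|\le3N$. Apply Lemma~\ref{cost}/2 starting at $u=(x,a)$. The path we get has fewer than $N$ links, so it stays in the highway. It ends at a main vertex $u'$, and its length is at most
$$r(u')-r(u)+L_{ab}(z)+O(1).$$
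The coordinates of $\pi u$ and $\pi u'$ differ from those of $p'$ and $q'$ by $O(N)$. Thus, from $p$ to $\pi u$ the coordinate $r$ increases by an amount between $N^2/2$ and $3N^2$, and $Y$ changes by $O(N)$. The same is true from $\pi u'$ to $q$. By Lemma~\ref{polar}/1,
$$d(p,\pi u)\le r(u)-r(p)+O(1),\qquad d(\pi u',q)\le r(q)-r(u')+O(1).$$
Both pairs are served by local networks. The two local paths can be joined to the path in the highway by at most two edges, each of length at most $3K_0$. The total length is at most $r(q)-r(p)+L_{ab}(z)+O(1)$. By (\ref{true}), this is at most $d(p,q)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u,u'$ be vertices of $\Gamma$ whose positions are at distance $d$. A path between them with $k$ toll edges splits into these edges and $k+1$ possibly empty paths in $G$. Each path in $G$ has length at least its span minus $K_0$, and each toll edge has length at least its span plus $K_0$. Hence $d_\Gamma(u,u')\ge d-K_0$.

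For the upper bound, cut a minimizing geodesic from $\pi u$ to $\pi u'$ into at most $1+d/(\tau N^3)$ pieces of length at most $\tau N^3$. Apply Lemma~\ref{upper} to each piece. Vertices whose positions are at bounded distance are at bounded distance in $\Gamma$, through a local network. So the paths obtained can be joined to each other, and to $u$ and $u'$, at a cost of $O(1)$ each. This gives $d_\Gamma(u,u')\le d+O(1+d/N^3)$.
\end{proof}

\section{Proof of Theorem~\ref{negative}}\label{sec7}

The proof is by counting. A uniform graph has a bounded number of parameters per unit area, while a smooth metric can have arbitrarily many. On a negatively curved surface of large injectivity radius, long distances detect these parameters.

\begin{definition}
A \emph{$(K,\varepsilon,T)$-model} of a closed surface $S$ is a metric graph $\Gamma$ with a map $\pi:V(\Gamma)\to S$ that satisfies the following conditions.
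\begin{enumerate}
\item[(a)] At most $K$ vertices are positioned in any unit disk. Every edge has length in $[1/K,K]$ and span at most $K$.
\item[(b)] If $d(\pi u,\pi u')\le2T$, then $d_\Gamma(u,u')\ge d(\pi u,\pi u')-\varepsilon T$.
\item[(c)] If $d(p,q)\le T$, then there are vertices $u,u'$, positioned within distance $K$ of $p$ and $q$, respectively, with $d_\Gamma(u,u')\le d(p,q)+\varepsilon T$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{count}
For every $K\ge1$ there is an $\varepsilon=\varepsilon(K)>0$ such that, for every sufficiently large $T$, some closed orientable surface $S_{K,T}$ has no $(K,\varepsilon,T)$-model. These surfaces have curvature in $[-2,-1/2]$ and injectivity radius at least $1$. Each derivative of their curvature is bounded independently of $K$ and $T$.
\end{lemma}

\begin{proof}
Surface groups are residually finite, so there is a closed orientable hyperbolic surface $(S,g_0)$ on which every noncontractible loop has length at least $4T$. Let $\mathcal A$ be its area. Let $\rho>0$ be small, depending only on $K$, and let $p_1,\dots,p_J$ be a maximal $2\rho$-separated set. Then $J=\Omega(\mathcal A/\rho^2)$. Fix a smooth function $\beta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $\sigma\in\{0,1\}^J$, put
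$$\phi_\sigma=1+e^{-1/\rho}\sum_i\sigma_i\,\beta\big(d_{g_0}(p_i,\cdot)/\rho\big),\qquad g_\sigma=\phi_\sigma^2g_0.$$
We have $1\le\phi_\sigma\le2$. The $k$th derivatives of $\phi_\sigma-1$ are $O_k(\rho^{-k}e^{-1/\rho})$, so they are bounded independently of $\rho$ and tend to $0$ with $\rho$. This gives the curvature bounds. As the curvature is negative, the injectivity radius is half the length of a shortest noncontractible loop. So it is at least $2T$.

By Hoeffding's inequality, a Hamming ball of radius $J/4$ has at most $2^Je^{-J/8}$ elements. We can therefore choose greedily at least $e^{J/8}$ vectors $\sigma$, any two of which differ in at least $J/4$ places. Let $g=\phi^2g_0$ and $g'=\phi'^2g_0$ be two of the corresponding metrics, named so that the area of $g'$ is at most that of $g$. Put $\lambda=\phi'/\phi$, and let $\mathbb E$ denote the average with respect to the area measure of $g$. Then $\mathbb E\lambda^2\le1$. On at least $J/4$ disjoint $g_0$-disks of radius $\rho/2$ we have $|\phi-\phi'|=e^{-1/\rho}$. Hence
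$$\mathbb E\lambda=\frac{1+\mathbb E\lambda^2-\mathbb E(\lambda-1)^2}2\le1-4\varepsilon,\qquad\mbox{where }\varepsilon=c_0e^{-2/\rho}$$
and $c_0>0$ is an absolute constant. The geodesic flow of $g$ preserves the Liouville measure. So the average $g'$-length of a $g$-geodesic of length $T$ is $T\,\mathbb E\lambda$. All these geodesics are minimizing for $g$, and we find points $p,q$ with
\begin{equation}\label{gap}
d_g(p,q)=T,\qquad d_{g'}(p,q)\le(1-4\varepsilon)T.
\end{equation}

Suppose that each of the chosen metrics has a $(K,\varepsilon,T)$-model. We encode these models as follows. Fix a maximal $1$-separated set in $(S,g_0)$; it has $O(\mathcal A)$ points. Label each vertex by a point of this set within $g_0$-distance $1$ of its position, together with a serial number. Record which labels occur, which pairs of labels are adjacent, and the length of each edge rounded down to a power of $1+\varepsilon$. By (a), there are $O_K(\mathcal A)$ possible labels, $O_K(1)$ possible neighbors of each label, and $O_K(1/\varepsilon)$ possible rounded lengths. The number of possible records is thus at most
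$$\exp\big(O_K(\mathcal A\log(1/\varepsilon))\big)=\exp\big(O_K(\mathcal A/\rho)\big).$$
If $\rho$ is small enough in terms of $K$, this is less than $e^{J/8}=\exp(\Omega(\mathcal A/\rho^2))$.

So two metrics $g,g'$ have models $(\Gamma,\pi)$ and $(\Gamma',\pi')$ with the same record. Identify their vertices through the labels. Take $p,q$ as in (\ref{gap}), and let $u,u'$ be given by (c) for $\Gamma'$. Then
$$d_\Gamma(u,u')\le(1+\varepsilon)d_{\Gamma'}(u,u')\le(1+\varepsilon)(1-3\varepsilon)T\le(1-2\varepsilon)T.$$
On the other hand, $\pi u$ and $\pi u'$ are within $g$-distance $2(K+2)$ of $p$ and $q$. For large $T$, condition (b) for $\Gamma$ gives $d_\Gamma(u,u')\ge(1-\varepsilon)T-4(K+2)$. This is a contradiction once $\varepsilon T>4(K+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
List the surfaces $S_{K,T}$, for all positive integers $K$ and all admissible integers $T$, as $S_1,S_2,\dots$. We combine them into one manifold $X$ in two ways.
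\smallskip

\noindent{\bf The surface.} Remove a disk of radius $1/10$ from $S_1$, and two such disks with centers at distance at least $1$ from every other $S_i$. Connect $S_i$ to $S_{i+1}$ by a cylinder of bounded size. Since the surfaces have uniformly bounded geometry, this can be done so that $X$ has bounded geometry. Define $\iota_i:S_i\to X$ by sending the points of each removed disk to its boundary and keeping all other points. A curve that leaves $S_i$ through a cylinder must return through the same cylinder. Hence $\iota_i$ changes distances by at most an absolute constant.
\smallskip

\noindent{\bf The metric on $\RR^n$.} Let $S_i=S_{K,T}$ have metric $g$. Embed $S_i$ in $\RR^3\subseteq\RR^n$. It has a tubular neighborhood $S_i\times\{z\in\RR^{n-2}:|z|\le1\}$. Choose a metric on $\RR^n$ that equals $g+|dz|^2$ on this tube and is Euclidean outside a ball. Enlarge it by a factor $W\ge T^2+\diam(S_i)+100$. We take $W$ so large that the injectivity radius becomes at least $1$, and the curvature and its first $i$ derivatives become at most $1$.

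The tube is now $S_i\times\{|z|\le W\}$, with metric $W^2g+|dz|^2$. Replace this by $\phi(|z|)^2g+|dz|^2$, where $\log\phi$ is the convolution of $\min(\max(s-1,0),\log W)$ with a fixed smooth probability density supported in $[-1/2,1/2]$. Then $\phi\ge1$, $\phi(s)=1$ for $s\le1/2$, $\phi(s)=W$ for $s\ge\log W+2$, and
$$\phi(s)\ge\min(e^{s-2},W).$$
Each derivative of $\log\phi$ is bounded independently of $i$. Near a point with $|z|=s\le W-1$, take $z$ together with normal coordinates for $\phi(s)^2g$. This gives a chart of fixed size in which the metric, its inverse and its derivatives are uniformly bounded.

Place these modifications of the Euclidean metric, for all $i$, in disjoint balls far from each other. We get a manifold $X$ of bounded geometry, diffeomorphic to $\RR^n$. Let $\iota_i$ identify $S_i$ with $S_i\times\{0\}$. This map preserves distances, because the projection of the tube onto $S_i$ is $1$-Lipschitz, and a curve from $S_i\times\{0\}$ that leaves the tube is longer than $\diam(S_i)$.
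\smallskip

In either case, suppose that $\Gamma$, $\pi$ and $f$ as in the theorem exist. Constants below may depend on them, but not on $i$. Since $f(t)\le t/2+O(1)$, we have
\begin{equation}\label{qi}
d(\pi u,\pi u')/2-O(1)\le d_\Gamma(u,u')\le2d(\pi u,\pi u')+O(1).
\end{equation}
Thus all edges have bounded span, and only a bounded number of vertices are positioned in any ball of a given radius.

Let $S_i=S_{K,T}$ with $T$ large, and let $p,q\in S_i$ be at distance at most $T$. Since $\pi(V(\Gamma))$ is a net, we can choose vertices $u,u'$ positioned within a fixed distance of $\iota_ip$ and $\iota_iq$. We claim that a shortest path from $u$ to $u'$ stays within a constant distance $D$ of $\iota_i(S_i)$.

Let $D_0$ be a large constant. Consider a maximal subpath whose vertices are all farther than $D_0$ from $\iota_i(S_i)$, and let $\ell$ be its length. Its ends are within $D_0+O(1)$ of $\iota_i(S_i)$, so it is enough to bound $\ell$. On the surface, both ends are within $D_0+O(1)$ of the same cylinder, and (\ref{qi}) bounds $\ell$. In $\RR^n$, the whole path has $O(T)$ edges, so it stays in the part $|z|=O(T)$ of the tube. Join consecutive positions on the subpath by minimizing geodesics. We get a curve of length $O(\ell)$ in the region $|z|\ge D_0-O(1)$. If $T$ is large, then $W\ge e^{D_0}$, and the projection of this curve to $S_i$ has length $O(e^{-D_0}\ell)$. By (\ref{qi}),
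$$\ell\le4D_0+O(1)+O(e^{-D_0}\ell),$$
with constants independent of $D_0$. This bounds $\ell$ if $D_0$ is large enough, and proves the claim.

Let $\Gamma_i$ be the subgraph induced by the vertices positioned within distance $D$ of $\iota_i(S_i)$. For each such vertex $u$, choose $\pi_iu\in S_i$ with $d(\pi u,\iota_i\pi_iu)\le D$. For some integer $K_1$ independent of $i$, the pair $(\Gamma_i,\pi_i)$ satisfies condition (a) with $K_1$, and the vertices $u,u'$ chosen above are mapped within distance $K_1$ of $p$ and $q$. Passing to a subgraph cannot decrease distances, so for large $T$ condition (b) holds with $f(3T)+O(1)$ in place of $\varepsilon T$. By the claim, so does condition (c).

Now take $S_i=S_{K_1,T}$, where $T$ is so large that $f(3T)+O(1)\le\varepsilon(K_1)T$. Then $(\Gamma_i,\pi_i)$ is a $(K_1,\varepsilon(K_1),T)$-model of $S_{K_1,T}$, contradicting Lemma~\ref{count}.
\end{proof}

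\end{document}
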